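\documentclass[reqno]{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\BB}{\mathscr{B}}
\newcommand{\vv}{{\mathsf v}}
\newcommand{\VV}{{\mathsf V}}
\newcommand{\Hp}{H_{\text{PushTASEP}}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[$t$-PushTASEP from $2\times 2$ traces]
{Multispecies inhomogeneous $t$-PushTASEP\\ from a product of $2\times 2$ traces}
\author{Claude}
\date{Autonomous unpublished manuscript}


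\begin{abstract}
Ayyer and Kuniba expressed the Markov matrix of the inhomogeneous $n$-species $t$-PushTASEP
through an alternating sum of transfer matrices attached to the antisymmetric tensor
representations of $U_t(\widehat{sl}_{n+1})$. We give a short elementary proof of their formula.
When the sum over representations is taken first, every matrix element becomes a product of
$n+1$ traces of $2\times 2$ matrices, one for each species and one for the vacancies.
The trace for the vacancies produces the rate at which a transition is triggered,
and each of the others produces the jump probability of its species.
\end{abstract}

\subjclass[2020]{60J27, 82B20, 82B23, 81R50}
\keywords{$t$-PushTASEP, multispecies, transfer matrix, antisymmetric fusion}

\maketitle

\section{Introduction}

Exclusion processes with long jumps go back to Spitzer \cite{S70}.
In those of PushTASEP type, a jumping particle may displace another one, so that a single
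event rearranges many sites. Inhomogeneous and multispecies versions have been related to
Schur processes, colored vertex models and Macdonald polynomials; see
\cite{ANP23,AMW24,BW22,P20}.

This paper concerns the $n$-species $t$-PushTASEP of Ayyer, Martin and Williams \cite{AMW24},
on a ring of $L$ sites with inhomogeneities $x_1,\ldots,x_L$.
Suppose that there are $m_0$ vacancies and $m_h$ particles of species $h$, and put
$K_h=m_0+\cdots+m_{h-1}$.
Ayyer and Kuniba \cite[Th.~5.1]{AK25} proved that the Markov matrix is
\begin{align}\label{main}
\Hp=\frac{1}{(1-t)\prod_{h=1}^n(1-t^{K_h})}
\sum_{k=0}^{n+1}(-1)^{k-1}\left.\frac{dT^k(z)}{dz}\right|_{z=0}
-\Bigl(\sum_{j=1}^L\frac{1}{x_j}\Bigr)\mathrm{Id}.
\end{align}
Here $T^k(z)$ is the transfer matrix whose auxiliary space is the $k$th antisymmetric tensor
representation of $U_t(\widehat{sl}_{n+1})$.
These matrices commute, so \eqref{main} places the process in an integrable family
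in the sense of Baxter \cite{Bax82}.

The proof in \cite[Sec.~5]{AK25} evaluates each $T^k$ separately.
It encodes a transition by a reduced diagram, finds the least $k$ at which the diagram
contributes, constructs the auxiliary states for that $k$, and computes their weight and sign.
Larger $k$ are reached by adjoining letters to these states, and the resulting elementary
symmetric polynomials are summed for wanted and for unwanted transitions.
The extension to sites of arbitrary capacity in \cite{AK26} follows a parallel strategy.
We know of no other proof.

Our proof needs none of these constructions. We sum over $k$ \emph{before} computing anything.
An auxiliary state is then an unconstrained list of $n+1$ bits, and the vertex weight,
including its sign, is a product over the bits. Hence
\begin{align}\label{prod0}
\sum_{k=0}^{n+1}(-1)^k\langle\bs'|T^k(z)|\bs\rangle=Z_0(z)Z_1(z)\cdots Z_n(z)
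\end{align}
for all $z$ and all configurations $\bs,\bs'$, where $Z_h(z)$ is the trace of a product of
$2\times 2$ matrices. Formula \eqref{main} now holds factor by factor.
For a transition triggered at site $j$, with the ring cut just before $j$, we find
\[
Z_0(z)=-(1-t)\frac{z}{x_j}+O(z^2),\qquad Z_h(0)=(1-t^{K_h})\,w(h)\quad(1\le h\le n),
\]
where $w(h)$ is the factor that species $h$ contributes to the transition rate.
For every other pair $\bs'\ne\bs$, the product \eqref{prod0} is $O(z^2)$.
The argument uses only the definitions of the two sides of \eqref{main}.

Let us indicate what we owe to earlier work.
The closest statement to \eqref{prod0} is at the end of \cite[Sec.~5.4]{AK25}, where a
product form for the off-diagonal elements of $\sum_k(-\zeta)^{k-1}\dot T^k(0)$ is deduced from the
proof described above. The selection of transitions by their order in $z$, and the counting of
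powers of $t$ along the path of each particle, also appear in that proof.
The introduction of \cite{AK25} points out that the auxiliary dimensions add up to $2^{n+1}$
and proposes a three-dimensional reformulation as a problem.
Viewing a sum over fundamental representations as one layer of a three-dimensional lattice,
and slicing the layer in the other direction, is the idea behind the rank-size duality of
Bazhanov and Sergeev \cite[Sec.~6]{BS06}; see also \cite{K22}.
Factorization of a periodic partition function over colors is used for a different vertex model
by Aggarwal, Borodin and Wheeler \cite[Sec.~14.2]{ABW21}.
Our contribution is to bring this idea to bear on \eqref{main}, through the identity
\eqref{prod0} and the evaluation of its factors.

Section \ref{sec:tpush} defines the process.
Section \ref{sec:S} defines the vertex weights and factorizes them, and
Section \ref{sec:T} deduces \eqref{prod0}.
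Section \ref{sec:H} proves \eqref{main}.
Appendix \ref{app:fusion}, on which the proof does not depend, checks that the weights are
those obtained by antisymmetric fusion.

\section{Multispecies $t$-PushTASEP}\label{sec:tpush}

Fix nonnegative integers ${\bf m}=(m_0,\ldots,m_n)$ with sum $L$ and with $m_0\ge1$.
(In \cite{AK25} all $m_h$ are positive; we do not need this.)
Let $\mathcal S({\bf m})$ be the set of words $\bs=(\sigma_1,\ldots,\sigma_L)$ containing
the letter $h$ exactly $m_h$ times, and let $\mathbb V({\bf m})$ be the vector space with basis
$\{|\bs\rangle\mid\bs\in\mathcal S({\bf m})\}$.
Sites are read modulo $L$, and vacancies are counted as species $0$. Put
\begin{align}\label{KD}
K_h=m_0+\cdots+m_{h-1}=\#\{r\mid\sigma_r<h\},\qquad
D_{\bf m}=(1-t)\prod_{h=1}^n(1-t^{K_h}).
\end{align}
The parameters $x_1,\ldots,x_L$ are nonzero. We treat $t$ as an indeterminate, which may afterwards
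be given any value with $D_{\bf m}\neq0$. The symbol $[P]$ is $1$ if $P$ holds and $0$ otherwise.

Given $\bs,\bs'\in\mathcal S({\bf m})$, we call a site $r$
\begin{itemize}
\item a \emph{descent} if $\sigma_r>\sigma'_r$;
\item a \emph{departure} of species $h$ if $\sigma_r=h\ne\sigma'_r$;
\item an \emph{arrival} of species $h$ if $\sigma_r\ne h=\sigma'_r$.
\end{itemize}
The two words have the same letters. Therefore each species has as many arrivals as departures,
and there is at least one descent when $\bs'\neq\bs$.

The Markov matrix of \cite{AMW24}, in the form given in \cite[Sec.~2]{AK25}, has diagonal elements
\begin{align}\label{Hdiag}
\langle\bs|\Hp|\bs\rangle=-\sum_{j=1}^L\frac{[\sigma_j\ge1]}{x_j}.
\end{align}
Its element for $\bs'\ne\bs$ is zero unless
\begin{itemize}
\item[(A)] there is exactly one descent $j$, and $\sigma'_j=0$;
\item[(B)] each species $h\ge1$ has at most one arrival.
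\end{itemize}
When both conditions hold, it is
\begin{align}\label{Hoff}
\langle\bs'|\Hp|\bs\rangle=\frac1{x_j}\prod_{h=1}^n w(h),\qquad
w(h)=\begin{cases}
1&\text{if $h$ has no arrival},\\[2pt]
\dfrac{(1-t)t^{\ell_h}}{1-t^{K_h}}&\text{if $h$ has departure $p$ and arrival $p'$}.
\end{cases}
\end{align}
Here $\ell_h$ counts the sites $r=p+1,\ldots,p'-1$, taken cyclically, with $\sigma_r<h$.
In words, the particle at site $j$ leaves at rate $1/x_j$ and displaces a weaker one,
which does the same, until a vacancy is filled.

\section{The matrix $S(z)$}\label{sec:S}

\subsection{Definition}
For $0\le k\le n+1$, let $\BB^k$ be the set of ${\bf i}=(i_0,\ldots,i_n)\in\{0,1\}^{n+1}$ with
$|{\bf i}|:=i_0+\cdots+i_n=k$. Write ${\bf e}_0,\ldots,{\bf e}_n$ for the unit vectors.
A vertex has incoming and outgoing auxiliary states ${\bf i},{\bf a}\in\{0,1\}^{n+1}$,
and incoming and outgoing local states $c,b\in\{0,\ldots,n\}$. Its weight is
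\begin{align}\label{S}
S(z)^{{\bf a},b}_{{\bf i},c}
=[{\bf a}+{\bf e}_b={\bf i}+{\bf e}_c]\,
(-1)^{a_0+\cdots+a_{c-1}+i_0+\cdots+i_{b-1}}\,
t^{a_{c+1}+\cdots+a_n}\,(1-t^{a_c}z^{\delta_{b,c}})\,z^{[c>b]}.
\end{align}
It vanishes unless $|{\bf a}|=|{\bf i}|$.
The weights with ${\bf a},{\bf i}\in\BB^k$ form the matrix $S^{k,1}(z)$ from which
the transfer matrices are defined in \cite[Sec.~4.1]{AK25}.

\subsection{Factorization over species}
Index the rows and columns of $2\times2$ matrices by $0,1$, and let $E_{10},E_{01}$ be the
off-diagonal matrix units. For $0\le h\le n$, define
\begin{align}\label{M}
M_h(c,b;z)=\begin{cases}
(1-t)E_{10}&\text{if } c=h\ne b\quad\text{(departure)},\\
z^{[c>b]}E_{01}&\text{if } c\ne h=b\quad\text{(arrival)},\\
\diag(1-z,\,1-tz)&\text{if } c=h=b,\\
\diag(1,\,\pm t^{[c<h]})&\text{if } c\ne h\ne b,
\end{cases}
\end{align}
where the sign in the last line is minus exactly when $h$ lies strictly between $b$ and $c$.

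\begin{lemma}\label{le:S}
$S(z)^{{\bf a},b}_{{\bf i},c}=\prod_{h=0}^n M_h(c,b;z)_{a_h,i_h}$.
\end{lemma}

\begin{proof}
The bracket in \eqref{S} requires $(a_h,i_h)=(1,0)$ at a departure, $(a_h,i_h)=(0,1)$ at an arrival,
and $a_h=i_h$ otherwise. These are the positions of the nonzero entries in \eqref{M}.
Under this requirement, the sign and the power of $t$ in \eqref{S} are the product over $h$ of
\[
(-1)^{[h<c]a_h+[h<b]i_h}\,t^{[c<h]a_h}.
\]
This equals $1$ if $h\in\{b,c\}$, and equals $(\pm t^{[c<h]})^{a_h}$ otherwise.
Assign the remaining factors $1-t^{a_c}z^{\delta_{b,c}}$ and $z^{[c>b]}$ to $h=c$ and $h=b$, respectively.
\end{proof}

\section{Transfer matrix $T^k(z)$}\label{sec:T}

\subsection{Definition}
For $0\le k\le n+1$, the transfer matrix has the elements
\begin{align}\label{T}
\langle\bs'|T^k(z)|\bs\rangle
=\sum_{{\bf a}_1,\ldots,{\bf a}_L\in\BB^k}\ \prod_{r=1}^L
S\Bigl(\frac z{x_r}\Bigr)^{{\bf a}_{r+1},\sigma'_r}_{{\bf a}_r,\sigma_r}
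\qquad({\bf a}_{L+1}={\bf a}_1).
\end{align}
A nonzero term has $\sum_r{\bf e}_{\sigma'_r}=\sum_r{\bf e}_{\sigma_r}$,
so $T^k(z)$ acts on $\mathbb V({\bf m})$. A dot will denote $d/dz$.

\subsection{Product formula}
For a pair $\bs,\bs'\in\mathcal S({\bf m})$ and a parameter $\zeta$, set
\begin{align}\label{Z}
M_{h,r}=M_h\Bigl(\sigma_r,\sigma'_r;\frac z{x_r}\Bigr),\qquad
J=\diag(1,-\zeta),\qquad
Z_h(z)=\tr\bigl(M_{h,L}\cdots M_{h,1}J\bigr).
\end{align}

\begin{proposition}\label{pr:prod}
$\displaystyle\sum_{k=0}^{n+1}(-\zeta)^k\langle\bs'|T^k(z)|\bs\rangle=\prod_{h=0}^nZ_h(z)$.
\end{proposition}

\begin{proof}
Each vertex preserves $|{\bf a}_r|$. The left side is therefore the sum in \eqref{T} taken over
\emph{all} ${\bf a}_1,\ldots,{\bf a}_L\in\{0,1\}^{n+1}$, with the extra factor
$(-\zeta)^{|{\bf a}_1|}=\prod_h(-\zeta)^{a_{1,h}}$.
By Lemma \ref{le:S}, the summand is a product over $h$ whose $h$th factor involves only the bits
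$a_{1,h},\ldots,a_{L,h}$. Summing that factor over these bits gives $Z_h(z)$.
\end{proof}

\begin{example}\label{ex:Z}
Take $n=2$, $\bs=2101$ and $\bs'=0121$, and write $z_r=z/x_r$. The matrices $M_{h,r}$ are
\[
\begin{array}{c|cccc}
 &2\to0&1\to1&0\to2&1\to1\\ \hline
h=0&z_1E_{01}&\diag(1,1)&(1-t)E_{10}&\diag(1,1)\\
h=1&\diag(1,-1)&\diag(1-z_2,1-tz_2)&\diag(1,-t)&\diag(1-z_4,1-tz_4)\\
h=2&(1-t)E_{10}&\diag(1,t)&E_{01}&\diag(1,t)
\end{array}
\]
Each row gives one trace:
\[
Z_0=-\zeta(1-t)z_1,\qquad
Z_1=(1-z_2)(1-z_4)-\zeta t(1-tz_2)(1-tz_4),\qquad
Z_2=t(1-t).
\]
\end{example}

\section{$\Hp$ from transfer matrices}\label{sec:H}

\begin{theorem}[{Ayyer and Kuniba \cite[Th.~5.1]{AK25}}]\label{th:main}
On $\mathbb V({\bf m})$,
\[
\Hp=D_{\bf m}^{-1}\sum_{k=0}^{n+1}(-1)^{k-1}\dot T^k(0)
-\Bigl(\sum_{j=1}^L\frac1{x_j}\Bigr)\mathrm{Id}.
\]
\end{theorem}

\begin{example}
In Example \ref{ex:Z} with $\zeta=1$, the coefficient of $z$ in $-Z_0Z_1Z_2$ is $t(1-t)^3/x_1$.
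Division by $D_{\bf m}=(1-t)^2(1-t^3)$ gives $t(1-t)/\bigl((1-t^3)x_1\bigr)$.
This is the rate \eqref{Hoff}, with $j=1$, $w(1)=1$ and $\ell_2=1$.
\end{example}

To prove the theorem, take $\zeta=1$, so that $J=\diag(1,-1)$.
By Proposition \ref{pr:prod}, we must show that
\begin{align}\label{goal}
-\frac{d}{dz}\prod_{h=0}^nZ_h(z)\Big|_{z=0}
=D_{\bf m}\Bigl(\langle\bs'|\Hp|\bs\rangle+[\bs'=\bs]\sum_{j=1}^L\frac1{x_j}\Bigr).
\end{align}

\subsection{Diagonal elements}
For $\bs'=\bs$ all the matrices in \eqref{Z} are diagonal, and
\[
Z_h(z)=\prod_{r:\,\sigma_r=h}\Bigl(1-\frac z{x_r}\Bigr)
-t^{K_h}\prod_{r:\,\sigma_r=h}\Bigl(1-\frac{tz}{x_r}\Bigr).
\]
Thus $Z_h(0)=1-t^{K_h}$. Since $K_0=0$, we have $Z_0(0)=0$ and
$\dot Z_0(0)=-(1-t)\sum_r[\sigma_r=0]/x_r$.
The left side of \eqref{goal} is therefore $D_{\bf m}\sum_r[\sigma_r=0]/x_r$,
which is the right side by \eqref{Hdiag}.

\subsection{Off-diagonal elements}
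Let $\bs'\neq\bs$. Each descent $r$ puts a factor $z$ into $Z_{\sigma'_r}(z)$.
So $\prod_hZ_h(z)=O(z^2)$ if there are two or more descents.
The same is true if the only descent $j$ has $\sigma'_j\ge1$.
Indeed, species $0$ then has no arrival, hence no departure, so every $M_{0,r}$ is the identity at
$z=0$ and $Z_0(0)=\tr J=0$. Thus both sides of \eqref{goal} vanish unless (A) holds.

Assume (A). The elements \eqref{Hoff} and \eqref{T} are unchanged when $\bs,\bs'$ and
$(x_1,\ldots,x_L)$ are rotated together, so we may take $j=1$.
Species $0$ has one arrival, at site $1$, and one departure.
Its other matrices are the identity at $z=0$, whence
\begin{align}\label{Z0}
Z_0(z)=(1-t)\frac z{x_1}\tr(E_{10}E_{01}J)+O(z^2)=-(1-t)\frac z{x_1}+O(z^2).
\end{align}

Now fix $h\ge1$, set $z=0$, and absorb $J$ into $M_{h,1}$.
The matrix at site $r$ is then $(1-t)E_{10}$ at a departure, $E_{01}$ at an arrival, and
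$\diag(1,\pm t^{[\sigma_r<h]})$ elsewhere.
Call a site \emph{marked} if it is an arrival or carries a minus sign.
A site $r\ge2$ has $\sigma_r\le\sigma'_r$, so it is marked if and only if $\sigma_r<h\le\sigma'_r$.
Site $1$ is marked if and only if $\sigma_1<h$: for $h=\sigma_1$ it is a departure,
and for $h<\sigma_1$ the minus sign in \eqref{M} cancels that of $J$.
As $\sigma'_1=0<h$, the number of marked sites is
\[
\sum_{r=1}^L\bigl([\sigma_r<h]-[\sigma'_r<h]+\delta_{r,1}\bigr)=K_h-K_h+1=1.
\]
In particular (B) holds.
If the marked site carries a minus sign, all the matrices are diagonal and $Z_h(0)=1-t^{K_h}$.
If it is an arrival $p'$, there is one departure $p$ and no minus sign.
The trace then has a single term, in which the bit equals $1$ on the way from $p$ to $p'$ and $0$
elsewhere, so $Z_h(0)=(1-t)t^{\ell_h}$. In either case
\begin{align}\label{Zh}
Z_h(0)=(1-t^{K_h})\,w(h).
\end{align}
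By \eqref{Z0} and \eqref{Zh}, the left side of \eqref{goal} is $D_{\bf m}\,x_1^{-1}\prod_{h=1}^nw(h)$,
which is the right side by \eqref{Hoff}. This proves Theorem \ref{th:main}. \qed

\appendix

\section{The weights from antisymmetric fusion}\label{app:fusion}

We took \eqref{S} as the definition of the weights.
That they result from the fusion procedure of \cite{KRS81} is \cite[Th.~3.1]{AK25}.
We include a brief verification, so that Theorem \ref{th:main} is also proved in full for a reader
who defines $T^k(z)$ by fusion.

Let $V^k$ have basis $\{v_{\bf i}\mid{\bf i}\in\BB^k\}$, and put $\VV=V^1$ and $\vv_c=v_{{\bf e}_c}$.
The matrix $S^{k,1}(z)$ acts on $V^k\otimes\VV$ with the elements \eqref{S}.
It is the scalar $1-z$ for $k=0$. For $k=1$ it is the basic $R$ matrix $S(z)$, with elements
\begin{align}\label{S11}
S(z)^{{\bf e}_a,b}_{{\bf e}_i,c}
=(1-z)t^{[a>b]}\delta_{i,a}\delta_{c,b}+(1-t)z^{[a\ge b]}\delta_{i,b}\delta_{c,a}.
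\end{align}
Embed $V^k$ in $\VV^{\otimes k}$ by
$\iota(v_{\bf i})=\sum_{\pi\in\mathfrak S_k}\sgn(\pi)\,\vv_{I_{\pi(1)}}\otimes\cdots\otimes\vv_{I_{\pi(k)}}$,
where $I_1<\cdots<I_k$ are the positions of the $1$'s in ${\bf i}$.
The embedding in \cite{AK25} differs from this by a sign depending only on $k$.

\begin{proposition}
For $1\le k\le n+1$,
\[
S_{1,k+1}(z)S_{2,k+1}(t^{-1}z)\cdots S_{k,k+1}(t^{1-k}z)\,(\iota\otimes1)
=\prod_{r=1}^{k-1}(1-t^{-r}z)\cdot(\iota\otimes1)\,S^{k,1}(z).
\]
\end{proposition}

\begin{proof}
On $\bigoplus_kV^k$ define $q_cv_{\bf i}=t^{i_{c+1}+\cdots+i_n}v_{\bf i}$ and the usual fermion operators
$\psi_bv_{\bf i}=[i_b=1](-1)^{i_0+\cdots+i_{b-1}}v_{{\bf i}-{\bf e}_b}$, with transposes $\psi_b^*$.
Then $\iota(v)=\sum_a\vv_a\otimes\iota(\psi_av)$, and \eqref{S} says that
$S^{k,1}(z)(v\otimes\vv_c)=\sum_bL_{bc}(z)v\otimes\vv_b$, where
\[
L_{bc}(z)=q_c\bigl((1-z)\delta_{b,c}+(1-t)z^{[c\ge b]}\psi_c^*\psi_b\bigr).
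\]
The case $k=1$ is trivial. For $k\geq 2$, apply the statement for $k-1$, with parameter $u=z/t$,
to the tensor factors $2,\ldots,k+1$. By \eqref{S11}, it remains to check that
\begin{align}\label{exch}
(1-u)\,\psi_aL_{bc}(z)=(1-z)t^{[a>b]}L_{bc}(u)\psi_a+(1-t)z^{[a\ge b]}L_{ac}(u)\psi_b.
\end{align}
On the left use $\psi_aq_c=t^{[a>c]}q_c\psi_a$ and
$\psi_a\psi_c^*\psi_b=\delta_{a,c}\psi_b+\psi_c^*\psi_b\psi_a$.
The terms linear in $\psi$ then agree on the two sides.
The cubic terms are multiples of $(1-t)q_c\psi_c^*\psi_b\psi_a$.
They vanish for $a=b$, and for $a\neq b$ they agree because
\[
(1-u)t^{[a>c]}z^{[c\ge b]}=(1-z)t^{[a>b]}u^{[c\ge b]}-(1-t)z^{[a>b]}u^{[c\ge a]}.
\]
Indeed, both sides equal $1-u$ if $a\le c<b$, equal $(t-z)z$ if $b\le c<a$,
and equal $(t-z)u^{[c\ge b]}$ otherwise.
\end{proof}

\end{document}
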